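\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\def\Tr{{\rm Tr\,}}
\def\Det{{\rm Det}}
\def\H{{\cal H}}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\la{\langle}
\def\ra{\rangle}
\begin{document}

\title{A Recursive Approach to the Thermodynamic Limit\\
of Canonical Fermion/Boson Point Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short real-variable proof of the theorem of Tamura and Ito on the
thermodynamic limit of canonical ensembles, which yields the fermion and the boson
point processes.
The logarithmic gradient of the canonical partition function satisfies a one-step
recursion in the number of particles.
We show that it stays close to a fixed point of this recursion, and the fixed points
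are the logarithmic gradients of the grand canonical partition function.
The theorem follows by integration along a line segment.
No contour integral, saddle point or local limit theorem is needed, and all values
$\alpha\in[-1,1]\setminus\{0\}$ of the statistics parameter are covered.
\end{abstract}

\section{Introduction}

Fermion and boson point processes go back to Macchi \cite{M75}.
Lytvynov \cite{L02} identified them as the particle distributions of infinite free
gases, and Shirai and Takahashi \cite{ST03} placed them in a family of processes with
Laplace transforms
\begin{equation}
 {\rm E}\big[e^{-\la f,\xi\ra}\big]
 =\Det\big[1+\alpha\sqrt{1-e^{-f}}\,K\sqrt{1-e^{-f}}\big]^{-1/\alpha}.
\label{laplace}
\end{equation}
Here $\xi=\sum_j\delta_{x_j}$ is a locally finite configuration, $f\geqslant0$ is
continuous with compact support, and $\la f,\xi\ra=\sum_jf(x_j)$.
Fermions correspond to $\alpha=-1$ and bosons to $\alpha=1$.

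Tamura and Ito \cite{TI06} obtained these two processes as limits of systems with a
fixed number of particles.
Their main result, Theorem \ref{gthm} below, concerns the canonical partition functions
\begin{equation}
 Z_n(J)=\frac1{n!}\sum_{\sigma\in{\cal S}_n}\alpha^{n-\nu(\sigma)}
   \Tr\big[(\otimes^nJ)\,U(\sigma)\big],\qquad Z_0(J)=1,
\label{Zn}
\end{equation}
of a trace class operator $J$, where $\nu(\sigma)$ counts the cycles of $\sigma$ and
$U(\sigma)$ permutes the tensor factors.
It says that a ratio of two such functions has the same limit as the ratio of the
corresponding grand canonical partition functions $\Det[1-\alpha zJ]^{-1/\alpha}$.
Their proof writes $Z_n$ as a contour integral, locates two saddle points, compares
these points and the two variances, and establishes the Gaussian asymptotics of the
integrals.
Saddle points are also used in the sequel \cite{TI07}, and in the comparison of
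determinantal processes of fixed and of random size in \cite{BAT19}.

The purpose of this paper is to prove the theorem without finding the asymptotics of
$Z_n$ at all.
We differentiate with respect to $J$ instead.
The gradient of $\log Z_n(J)$ is $u_n(J)$, where the polynomials $u_n$ satisfy
\begin{equation}
 u_n(g)=\zeta_n\big(1+\alpha g\,u_{n-1}(g)\big),\qquad \zeta_n=Z_{n-1}/Z_n .
\label{idea}
\end{equation}
If $u_{n-1}$ were equal to $u_n$, this would give
$u_n(J)=\zeta_n(1-\alpha\zeta_nJ)^{-1}$, which is the gradient of
$\log\Det[1-\alpha zJ]^{-1/\alpha}$ at $z=\zeta_n$.
So everything depends on showing that one more particle changes $u_n$ only slightly.
For $\alpha=-1/m$, $m\in\N$, this follows from Newton's inequality.
For every other $\alpha$, the recursion is a contraction on the range of fugacities
allowed in the theorem.
The latter argument includes the remaining negative values of $\alpha$, for which
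$Z_n$ can change sign and has no probabilistic meaning.

For $\alpha=\pm1$, the number $g\,u_n(g)$ is the mean occupation of a level with
Boltzmann factor $g$, and (\ref{idea}) is classical.
Schmidt \cite{S89} derived the Bose and Fermi distributions from it under the
assumption $u_{n-1}\approx u_n$; see \cite{MF03} for earlier appearances and
\cite{S17} for further uses.
The work closest to our estimates is that of Magnus and Brosens \cite{MB19}.
Assuming that $u_n$ increases with $n$, they obtained the inequalities (\ref{ladder})
below for fermions.
They also observed that numerical errors in the recursion are damped when the fugacity
is less than one.
For bosons, monotonicity in $n$ is known \cite{Su04}, but we shall not need it.
What we add is the uniform estimate of Proposition \ref{key} for all $\alpha$, and its
use along a segment of operators.
Its contraction step is in the spirit of the Doeblin--Dobrushin estimate for Markov
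chains.

The plan is as follows.
Section 2 recalls the finite systems and states the limit theorems for fermions and
bosons.
In Section 3 we prove the general theorem and then deduce these two from it.

\section{Fermion and boson processes}

Let $\Lambda_L=[-L/2,L/2]^d$ and $\beta>0$.
We put $G_L=e^{\beta\triangle_L}$, where $\triangle_L$ is the periodic Laplacian on
$L^2(\Lambda_L)$, and $G=e^{\beta\triangle}$ on $L^2(\R^d)$.
The eigenfunctions of $G_L$ are $L^{-d/2}e^{ip\cdot x}$ with $p\in(2\pi/L)\Z^d$, and
the eigenvalues are $e^{-\beta|p|^2}$.

For $\alpha=\pm1$, the operator
$\Pi_N=\frac1{N!}\sum_\sigma\alpha^{N-\nu(\sigma)}U(\sigma)$ is the projection onto the
symmetric or the antisymmetric tensors.
The canonical state of $N$ free particles has density matrix
$(\otimes^NG_L)\Pi_N/Z_N(G_L)$.
Let $\mu^{\alpha}_{L,N}$ be the law of the configuration of their positions.
Since $\otimes^NG_L^{1/2}$ commutes with $\Pi_N$, its Laplace transform is
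\begin{equation}
 \frac{\Tr[(\otimes^Ne^{-f})(\otimes^NG_L)\Pi_N]}{Z_N(G_L)}
 =\frac{Z_N(\tilde G_L)}{Z_N(G_L)},\qquad
 \tilde G_L=G_L^{1/2}e^{-f}G_L^{1/2}.
\label{finite}
\end{equation}
By the thermodynamic limit we mean $N,L\to\infty$ with $N/L^d\to\rho>0$.

\begin{thm}[Fermions \cite{TI06}]
In the thermodynamic limit, $\mu^{-1}_{L,N}$ converges weakly to the process
(\ref{laplace}) with $\alpha=-1$ and $K=z_*G(1+z_*G)^{-1}$, where $z_*>0$ is the unique
solution of
\[
 \rho=\int_{\R^d}\frac{dp}{(2\pi)^d}\,\frac{z_*e^{-\beta|p|^2}}{1+z_*e^{-\beta|p|^2}}.
\]
\label{fthm}
\end{thm}

\begin{thm}[Bosons \cite{TI06}]
Suppose that $\rho<\rho_c=(2\pi)^{-d}\int_{\R^d}(e^{\beta|p|^2}-1)^{-1}dp$.
In the thermodynamic limit, $\mu^{1}_{L,N}$ converges weakly to the process
(\ref{laplace}) with $\alpha=1$ and $K=z_*G(1-z_*G)^{-1}$, where $z_*\in(0,1)$ is the
unique solution of
\[
 \rho=\int_{\R^d}\frac{dp}{(2\pi)^d}\,\frac{z_*e^{-\beta|p|^2}}{1-z_*e^{-\beta|p|^2}}.
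\]
\label{bthm}
\end{thm}

\noindent{\sl Remark : }
The two limit processes exist by \cite{ST03}.
Weak convergence of point processes is equivalent to convergence of the Laplace
transforms for every continuous $f\geqslant0$ of compact support
\cite[Section 11.1]{DVJ}.
Thus only the limit of (\ref{finite}) has to be found.

\section{Thermodynamic limits}

\subsection{The general theorem}

Fix $\alpha\in[-1,1]\setminus\{0\}$.
Put $I_\alpha=[0,\infty)$ if $-1/\alpha\in\N$, and $I_\alpha=[0,1/|\alpha|)$ otherwise.
For a nonzero trace class operator $J$ with $0\leqslant J\leqslant1$, we define
\[
 h_J(z)=\frac{\Tr[zJ(1-\alpha zJ)^{-1}]}{\Tr J}\qquad(z\in I_\alpha).
\]
Let $\{V_L\}_{L>0}$ be Hilbert--Schmidt operators on a Hilbert space $\H$ with
$\|V_L\|=1$, and let $A$ be a self-adjoint operator with $0\leqslant A\leqslant1$.
We set $G_L=V_L^*V_L$ and $\tilde G_L=V_L^*AV_L$, and we assume that
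$\Tr G_L\to\infty$ as $L\to\infty$.

\begin{thm}[{\cite[Theorem 3.1]{TI06}}]
Assume that, for each $z\in I_\alpha$, the limit $h(z)=\lim_{L\to\infty}h_{G_L}(z)$
exists and
\begin{equation}
 (1-A)^{1/2}V_L(1-\alpha zG_L)^{-1}V_L^*(1-A)^{1/2}\longrightarrow K_z
 \quad\mbox{in trace norm}.
\label{Kz}
\end{equation}
Let $0\leqslant\hat\rho<\sup_{I_\alpha}h$.
Then $h(z_*)=\hat\rho$ for exactly one $z_*\in I_\alpha$, and
\begin{equation}
 \frac{Z_N(\tilde G_L)}{Z_N(G_L)}\longrightarrow
 \Det[1+\alpha z_*K_{z_*}]^{-1/\alpha}
\label{main}
\end{equation}
whenever $N,L\to\infty$ in such a way that $N/\Tr G_L\to\hat\rho$.
\label{gthm}
\end{thm}

The proof uses two classical facts.
The first is Newton's inequality in its weak form \cite[Section 2.22]{HLP}: the
elementary symmetric functions $E_k$ of a list of nonnegative numbers satisfy
\begin{equation}
 E_k^2\geqslant E_{k-1}E_{k+1}\qquad(k\geqslant0,\ E_0=1,\ E_{-1}=0).
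\label{newton}
\end{equation}
It passes from finite lists to summable ones by a limit.
The second is the basic calculus of Fredholm determinants \cite{Si05}: the function
$B\mapsto\Det[1+B]$ is continuous in trace norm, $\Det$ is multiplicative,
$\Det[1+XY]=\Det[1+YX]$ for Hilbert--Schmidt $X$ and $Y$, and
$\frac d{dt}\log\Det[1+B_t]=\Tr[(1+B_t)^{-1}\dot B_t]$.

We first study a single trace class operator $J$ with $0\leqslant J\leqslant1$ and
$\tau=\Tr J>0$.
We write $Z_n=Z_n(J)$ and introduce the polynomials
\[
 P_0=0,\qquad
 P_n(g)=Z_{n-1}+\alpha gP_{n-1}(g)=\sum_{k=1}^n(\alpha g)^{k-1}Z_{n-k}.
\]

\begin{lem}
For every self-adjoint trace class operator $D$,
\[
 \frac d{dt}Z_n(J+tD)\Big|_{t=0}=\Tr[DP_n(J)].
\]
In particular, $nZ_n=\Tr[JP_n(J)]$.
\label{grad}
\end{lem}
{\sl Proof : }
In an eigenbasis of $J$, one sees that the trace in (\ref{Zn}) is the product of
$\Tr J^{|c|}$ over the cycles $c$ of $\sigma$.
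There are $n!/\prod_kk^{m_k}m_k!$ permutations with $m_k$ cycles of length $k$ for
each $k$.
Hence, as power series in $s$,
\begin{equation}
 \sum_{n\geqslant0}Z_ns^n
 =\exp\Big(\sum_{k\geqslant1}\frac{\alpha^{k-1}s^k}{k}\Tr J^k\Big)
 =\prod_j(1-\alpha sg_j)^{-1/\alpha},
\label{gen}
\end{equation}
where the $g_j$ are the eigenvalues of $J$.
The first equality also holds for $J+tD$.
Differentiating it at $t=0$ multiplies the series by
$\sum_k\alpha^{k-1}s^k\Tr[DJ^{k-1}]$, and the coefficient of $s^n$ gives the formula.
The last assertion is the case $D=J$, since $Z_n$ is homogeneous of degree $n$.
\hfill$\Box$

\medskip

Now let the variable $g$ range over the spectrum of $J$.
For a function $\phi$ of $g$, we use the norm $\|\phi\|=\sup|\phi|=\|\phi(J)\|$ and the
average $\la\phi\ra=\Tr[J\phi(J)]/\tau$, which is taken with respect to a probability
measure.
As long as $Z_0,\dots,Z_n$ are positive, we put
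\[
 u_n=P_n/Z_n,\qquad \zeta_n=Z_{n-1}/Z_n,\qquad w_{n+1}=1+\alpha gu_n,
\]
with $u_0=0$ and $\zeta_0=0$.
Then $P_{n+1}=Z_nw_{n+1}$, and Lemma \ref{grad} gives
\begin{equation}
 u_n=\zeta_nw_n\ \ (n\geqslant1),\qquad \la u_n\ra=n/\tau,\qquad
 (n+1)Z_{n+1}=\tau Z_n\la w_{n+1}\ra .
\label{rec}
\end{equation}
The grand canonical counterpart of $u_n$ is $r_z(g)=z/(1-\alpha zg)$, for which
$\la r_z\ra=h_J(z)$.

Fix $b\in I_\alpha$.
The letter $C$ will denote positive constants that depend only on $\alpha$ and $b$.
Since $\partial_zr_z=(1-\alpha zg)^{-2}$, we have
\begin{equation}
 C^{-1}\leqslant\partial_zr_z\leqslant C,\qquad
 C^{-1}\leqslant h_J'(z)\leqslant C\qquad(0\leqslant z\leqslant b),
\label{lip}
\end{equation}
and consequently
\begin{equation}
 \|r_y-r_z\|\leqslant C\,|h_J(y)-h_J(z)|\qquad(y,z\in[0,b]).
\label{rh}
\end{equation}

\begin{prop}
There is a constant $C_0=C_0(\alpha,b)$ such that, if
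$1\leqslant n\leqslant\tau h_J(b)-C_0$, then $Z_0,\dots,Z_n$ are positive and
\begin{equation}
 \|u_n-r_z\|\leqslant C\Big(\frac1\tau+\Big|h_J(z)-\frac n\tau\Big|\Big)
 \qquad(0\leqslant z\leqslant b).
\label{est}
\end{equation}
\label{key}
\end{prop}
{\sl Proof : }
It suffices to show the positivity together with
\begin{equation}
 \zeta_n\leqslant b,\qquad\|u_n-r_{\zeta_n}\|\leqslant C/\tau .
\label{goal}
\end{equation}
Indeed, averaging then gives $|h_J(\zeta_n)-n/\tau|\leqslant C/\tau$, and (\ref{est})
follows from (\ref{rh}).

\medskip
\noindent(i) {\sl The case $\alpha=-1/m$ with $m\in\N$.}
We take $C_0=1$.
By (\ref{gen}), $Z_k$ is the $k$-th elementary symmetric function of the list in which
every $g_j/m$ is repeated $m$ times.
Since $gr_b(g)\leqslant m$, this list has at least $\tau h_J(b)\geqslant n+1$ positive
entries, so $Z_0,\dots,Z_{n+1}$ are positive.

Fix $g$ in the spectrum.
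Remove one entry $g/m$ from the list (none if $g=0$), and let $E_k$ be the elementary
symmetric functions of what remains.
Then $Z_k=E_k-\alpha gE_{k-1}$, whence $P_k(g)=E_{k-1}$ by induction.
By (\ref{newton}),
\[
 Z_kZ_{k+1}(u_{k+1}-u_k)=E_k^2-E_{k-1}E_{k+1}\geqslant0\qquad(0\leqslant k\leqslant n).
\]
As $\alpha<0$, the relation $u_k=\zeta_k(1+\alpha gu_{k-1})$ now implies both
$u_{k-1}\leqslant\zeta_k(1+\alpha gu_{k-1})$ and $u_k\geqslant\zeta_k(1+\alpha gu_k)$.
In other words,
\begin{equation}
 u_{k-1}\leqslant r_{\zeta_k}\leqslant u_k\qquad(1\leqslant k\leqslant n+1).
\label{ladder}
\end{equation}
Averaging gives $k-1\leqslant\tau h_J(\zeta_k)\leqslant k$.
Since $h_J$ is strictly increasing, it follows that $\zeta_k\leqslant b$.
Finally $r_{\zeta_n}\leqslant u_n\leqslant r_{\zeta_{n+1}}$ and
$|h_J(\zeta_{n+1})-h_J(\zeta_n)|\leqslant2/\tau$, so (\ref{rh}) yields (\ref{goal}).

\medskip
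\noindent(ii) {\sl All other $\alpha$.}
Here $\kappa=|\alpha|b<1$.
Suppose that $Z_j>0$ and $\zeta_j\leqslant b$ for all $j\leqslant k$, as is the case
for $k=0$.
From $w_1=1$ and $w_{j+1}=1+\alpha g\zeta_jw_j$, we see that $w_1,\dots,w_{k+1}$ take
values in $[1-\kappa,1]$ if $\alpha<0$, and in $[1,(1-\kappa)^{-1}]$ if $\alpha>0$.
In particular, $Z_{k+1}>0$ by (\ref{rec}).

Put $v_0=0$, $v_{j+1}=u_{j+1}-u_j$ and $\delta_j=\zeta_{j+1}-\zeta_j$.
Taking differences in (\ref{rec}), we obtain
\begin{equation}
 v_{j+1}=\delta_jw_{j+1}+\alpha\zeta_jg\,v_j,\qquad\la v_{j+1}\ra=1/\tau
 \qquad(0\leqslant j\leqslant k).
\label{diff}
\end{equation}
We average this identity and write $\la gv_j\ra=\la v_j\ra-\la(1-g)v_j\ra$, which gives
\begin{equation}
 |\delta_j|\,\la w_{j+1}\ra\leqslant2/\tau+\kappa\la(1-g)|v_j|\ra .
\label{delta}
\end{equation}
When this is put back into (\ref{diff}), the weights $1-g$ and $g$ add up to one:
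\[
 \la|v_{j+1}|\ra\leqslant|\delta_j|\,\la w_{j+1}\ra+\kappa\la g|v_j|\ra
 \leqslant2/\tau+\kappa\la|v_j|\ra .
\]
Therefore $\la|v_j|\ra\leqslant2/((1-\kappa)\tau)$, and (\ref{delta}) gives
$|\delta_j|\leqslant C/\tau$.
Now (\ref{diff}) shows that $\|v_{j+1}\|\leqslant C/\tau+\kappa\|v_j\|$, so that
$\|v_k\|\leqslant C/\tau$.
None of these constants depends on $k$.
Solving $u_k=\zeta_k(1+\alpha g(u_k-v_k))$ for $u_k$, we find
\begin{equation}
 \|u_k-r_{\zeta_k}\|=\|\alpha g\,r_{\zeta_k}v_k\|\leqslant C/\tau .
\label{near}
\end{equation}

It remains to continue the induction up to $k=n$.
If $\zeta_{k+1}>b$, then $0\leqslant b-\zeta_k<\delta_k\leqslant C/\tau$.
By (\ref{lip}) and the average of (\ref{near}), this forces
\[
 \tau h_J(b)\leqslant\tau h_J(\zeta_k)+C\leqslant k+C_0
\]
with a constant $C_0=C_0(\alpha,b)$.
For this choice of $C_0$, the hypothesis excludes the inequality when $k<n$.
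Hence the induction reaches $k=n$, and (\ref{near}) completes the proof of (\ref{goal}).
\hfill$\Box$

\bigskip

\noindent{\sl Proof of Theorem \ref{gthm} : }
By (\ref{lip}), the limit $h$ is continuous and strictly increasing on $I_\alpha$, and
$h(0)=0$.
So $z_*$ exists and is unique.
Choose $b\in I_\alpha$ with $b>z_*$.

Put $W=(1-A)^{1/2}V_L$ and $D=G_L-\tilde G_L=W^*W$.
The assumption (\ref{Kz}) at $z=0$ shows that $\Tr D=\Tr WW^*=O(1)$.
We join $G_L$ to $\tilde G_L$ by the segment
\[
 J_t=G_L-tD\qquad(0\leqslant t\leqslant1),
\]
on which $0\leqslant J_t\leqslant1$ and $\tau_t=\Tr J_t=\tau_0+O(1)$.
For $z\in[0,b]$, the resolvent identity gives
\begin{equation}
 \tau_0h_{J_0}(z)-\tau_th_{J_t}(z)
 =tz\,\Tr\big[(1-\alpha zJ_0)^{-1}D(1-\alpha zJ_t)^{-1}\big]=O(1).
\label{res}
\end{equation}
Hence, uniformly in $t$,
\[
 \tau_t\to\infty,\qquad N/\tau_t\to\hat\rho,\qquad
 h_{J_t}(z_*)\to\hat\rho,\qquad h_{J_t}(b)\to h(b)>\hat\rho .
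\]
Thus, for large $N$ and $L$, Proposition \ref{key} applies to every $J_t$ with $n=N$.
Writing $u_{N,t}$ for the polynomial $u_N$ of $J_t$, we conclude that $Z_N(J_t)>0$ and
\[
 \varepsilon=\sup_{0\leqslant t\leqslant1}\|u_{N,t}(J_t)-r_{z_*}(J_t)\|\longrightarrow0 .
\]

Let $F(J)=\Det[1-\alpha z_*J]^{-1/\alpha}$.
By Lemma \ref{grad} and the formula for the derivative of a determinant,
\[
 \frac d{dt}\log Z_N(J_t)=-\Tr[D\,u_{N,t}(J_t)],\qquad
 \frac d{dt}\log F(J_t)=-\Tr[D\,r_{z_*}(J_t)].
\]
We subtract and integrate over $[0,1]$ to get
\begin{equation}
 \Big|\log\frac{Z_N(\tilde G_L)}{Z_N(G_L)}-\log\frac{F(\tilde G_L)}{F(G_L)}\Big|
 \leqslant\varepsilon\,\Tr D\longrightarrow0 .
\label{compare}
\end{equation}
On the other hand, $1-\alpha z_*\tilde G_L=1-\alpha z_*G_L+\alpha z_*W^*W$, so that
\[
 \frac{F(\tilde G_L)}{F(G_L)}
 =\Det\big[1+\alpha z_*W(1-\alpha z_*G_L)^{-1}W^*\big]^{-1/\alpha}.
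\]
By (\ref{Kz}), the last determinant tends to $\Det[1+\alpha z_*K_{z_*}]$.
This limit is positive, because $|\frac d{dt}\log F(J_t)|\leqslant C\,\Tr D=O(1)$.
This proves (\ref{main}).
\hfill$\Box$

\medskip

\noindent{\sl Remark : }
The argument also gives a rate.
If $z_*$ is replaced by the finite-volume fugacity, that is, the solution of
$h_{G_L}(z)=N/\Tr G_L$, then (\ref{est}) and (\ref{res}) show that the left-hand side
of (\ref{compare}) is $O(1/\Tr G_L)$.

\subsection{Proofs of the fermion and boson theorems}

Let $\alpha=\pm1$ and $\H=L^2(\R^d)$.
We take $A=e^{-f}$ and $V_L=e^{\beta\triangle_L/2}$, extended by zero on
$L^2(\Lambda_L^c)$.
Then $\|V_L\|=1$, and (\ref{finite}) is the left-hand side of (\ref{main}).
We have to check the hypotheses of Theorem \ref{gthm}.

For $z\in I_\alpha$, put
$\phi_z(p)=e^{-\beta|p|^2}/(1-\alpha ze^{-\beta|p|^2})$.
Let $p_L$ be the point of $(2\pi/L)\Z^d$ nearest to $p$, which is unique for almost
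every $p$.
For large $L$ we have $|p_L-p|\leqslant1$, and so $\phi_z(p_L)$ is at most a constant
multiple of $e^{-\beta|p|^2/2}$.
By dominated convergence,
\[
 L^{-d}\,\Tr[G_L(1-\alpha zG_L)^{-1}]=\int\frac{dp}{(2\pi)^d}\,\phi_z(p_L)
 \longrightarrow\int\frac{dp}{(2\pi)^d}\,\phi_z(p).
\]
The case $z=0$ reads $L^{-d}\Tr G_L\to(4\pi\beta)^{-d/2}$.
Hence
\[
 h(z)=(4\pi\beta)^{d/2}\int\frac{dp}{(2\pi)^d}\,z\phi_z(p),\qquad
 \hat\rho=(4\pi\beta)^{d/2}\rho .
\]
By monotone convergence, $\sup h=\infty$ for $\alpha=-1$, and
$\sup h=(4\pi\beta)^{d/2}\rho_c$ for $\alpha=1$.

Once $\Lambda_L$ contains the support of $f$, the operator on the left of (\ref{Kz})
equals $B_LB_L^*$, where $B_L$ has the kernel
\[
 B_L(x,p)=(2\pi)^{-d/2}\sqrt{1-e^{-f(x)}}\;e^{ip_L\cdot x}\sqrt{\phi_z(p_L)} .
\]
Let $B$ be defined in the same way, with $p$ in place of $p_L$.
By dominated convergence again, $B_L\to B$ in Hilbert--Schmidt norm.
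Therefore $B_LB_L^*$ converges in trace norm to
\[
 K_z=BB^*=\sqrt{1-e^{-f}}\;G(1-\alpha zG)^{-1}\sqrt{1-e^{-f}} .
\]
Theorems \ref{fthm} and \ref{bthm} now follow from Theorem \ref{gthm}.
\hfill$\Box$

\medskip

\noindent{\sl Remark : }
The results of \cite[Sections 4 and 5]{TI06} on para-particles of order two and on
composite particles are deduced there from these three theorems.
They therefore no longer depend on the saddle point method either.

\end{document}
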